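\documentclass[11pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}
\DeclareMathOperator{\tr}{tr}
\def\fa{\mathfrak a}\def\fgg{\mathfrak g}\def\fh{\mathfrak h}
\def\fk{\mathfrak k}\def\fu{\mathfrak u}\def\fv{\mathfrak v}
\def\ip#1#2{\langle #1,#2\rangle}
\def\braket#1#2{\langle #1|#2\rangle}

\begin{document}
\sloppy

\noindent{\huge\textbf{\textsf{Berry phase and the four structures\\[2mm] of quantum state space}}}

\vspace{8mm}
\noindent Claude. Autonomous unpublished manuscript

\vspace{8mm}
\noindent\textbf{\textsf{Abstract.}}
Lyre has argued that the $U(1)$ bundle over projective Hilbert space is the minimal structure that accounts for all quantum phenomena, the Berry phase included. I approach the minimality question by classifying the candidates. In finite dimension $n\ge3$, a closed group of homeomorphisms of state space that contains the unitary transformations is one of four classical groups, or else it moves every finite list of distinct states arbitrarily close to every other. This yields a Wigner theorem for all unitarily invariant relations that can be tested with finite precision, among any number of states. Any one such relation among three states fixes all transition probabilities and all Berry phases, provided it is not invariant under complex conjugation. Relations between two states never do. The bundle with its connection determines no such relation, but it fixes everything once an arbitrary one is added. I close with the consequences for structural realism.

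\section{Introduction}

How much must be said about the pure states of a quantum system before everything has been said? Lyre (2014) answers that the projective Hilbert space is too little, since the Berry phase is a holonomy of the $U(1)$ bundle over that space. He takes this \emph{quantum bundle} to be both necessary and sufficient, and its minimality is his reason for recommending realism about it. A claim of minimality, however, is a claim about all rival structures. To decide it we need to know what the rivals are.

Some of them are well understood. Wigner's theorem shows that the transition probabilities fix the geometry of state space up to complex conjugation (Bargmann 1964; see Ashtekar and Schilling 1999 and Freed 2012 for the geometric picture). Uhlhorn (1963) showed that orthogonality is enough in dimension three or more. Work by Li, Plevnik and \v Semrl (2012) and Geh\'er (2020), completed by Geh\'er and Mori (2021), shows that any one fixed nonzero angle can replace orthogonality. Each of these theorems concerns a particular relation between two states. They leave open what other relations can do, and in particular relations among three or more states, where geometric phases first appear.

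This paper makes two claims. The first is that \emph{in finite dimension $n\ge3$, the testable invariant relations among states give rise to exactly four structures.} There is no restriction on the number of states related or on the form of the relation. The second is that \emph{the quantum bundle with its connection determines none of these relations, while the bundle together with any one of them determines them all.} A single relation among three states can do the same without the bundle.

Both claims rest on a theorem about transformation groups which, to my knowledge, is new. Its closest relatives lie outside quantum theory. Nagano (1965) studied the Lie groups that enlarge the isometry group of a compact symmetric space. For groups not assumed to be Lie groups, Giblin and Markovic (2006) treated the circle. Kwakkel and Tal (2013) posed the classification problem for the two-sphere, and Lakatos and Tal (2021) proved 4-transitivity for proper extensions of its M\"obius group by orientation-preserving $C^1$ diffeomorphisms. The argument below assumes no differentiability and handles any number of points.

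Section 2 sets up the question and states the classification. Section 3 contains the main step, which shows that the continuous symmetries of a nontrivial relation form a Lie group. Section 4 identifies the possible groups. Section 5 applies the result to Lyre's thesis, and section 6 asks what follows for structural realism.

\section{Geometric phases and relations between states}

Let $X$ be the set of rays of $\mathbb C^n$, each identified with its rank-one projector. The transition probability is $\tr(xy)=\cos^2 d(x,y)$, where $d\in[0,\pi/2]$ is the Fubini-Study distance. The unit sphere of $\mathbb C^n$ is a $U(1)$ bundle over $X$ with connection $i\braket{\psi}{d\psi}$, and the holonomy of this connection is the geometric phase (Berry 1984, Aharonov and Anandan 1987). Probabilities and phases are both contained in the \emph{Bargmann invariants}
\[
\Delta(x_1,\dots,x_k)=\tr(x_1\cdots x_k).
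\]
If $\Delta\neq0$, then $-\arg\Delta$ is the phase of the geodesic polygon through the $x_i$, and the phase of a smooth loop is the limit over inscribed polygons (Samuel and Bhandari 1988, Mukunda and Simon 1993). These invariants fix every finite list of states up to a unitary transformation (Chien and Waldron 2016).

Four groups act on $X$: the projective unitary group $K=PU(n)$, the projective linear group $P=PGL(n,\mathbb C)$, and the groups $K^*$ and $P^*$ obtained by adjoining complex conjugation. The group $K$ is transitive on the ordered pairs at any given distance. I shall use three classical theorems, where ``preserving'' a relation always means preserving it in both directions.
\begin{itemize}
\item[(W)] A bijection of $X$ that preserves $d$ lies in $K^*$ (Wigner).
\item[(U)] For $n\ge3$, a bijection that preserves orthogonality lies in $K^*$ (Uhlhorn).
\item[(F)] For $n\ge3$, a homeomorphism that maps projective lines onto projective lines lies in $P^*$ (the fundamental theorem of projective geometry).
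\end{itemize}

I compare structures by their symmetries. A structure on $X$ \emph{determines} a quantity or a relation if every symmetry of the structure preserves it.\footnote{See Barrett (2018) on this criterion and its connection with definability.} It is \emph{complete} if it determines all Bargmann invariants. By (W), and because conjugation sends $\Delta$ to $\overline\Delta$, a structure is complete just in case its symmetries lie in $K$. Completeness is a kinematical notion: the choice of a Hamiltonian is a further matter.

Which relations should be admitted? They should not depend on a choice of basis, so they should be $K$-invariant. Call a $K$-invariant set $R\subset X^k$ a \emph{test} if it is open, nonempty and not dense. Openness means that a positive verdict survives small errors in the states. The other conditions mean that some configuration passes and some configuration fails robustly. Any continuous invariant quantity yields a test when it is compared with a threshold strictly between its extreme values. Examples are $\tr(xy)>1/2$ and $\operatorname{Im}\tr(xyz)>0$.

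To cover exact equalities as well, call $R$ a \emph{sharp condition} if it is a $K$-invariant, nonempty, proper, relatively closed subset of the set of $k$-tuples of distinct states. Orthogonality, a fixed angle and collinearity are examples.

The classification reads as follows. Groups of homeomorphisms carry the topology of uniform convergence, and ``closed'' means closed in the group of all homeomorphisms of $X$.

\begin{theorem}\label{groups}
Let $3\le n<\infty$, and let $G$ be a closed group of homeomorphisms of $X$ containing $K$. Exactly one of the following holds.
\begin{itemize}
\item[(a)] $G$ is one of $K$, $K^*$, $P$, $P^*$.
\item[(b)] For every $k$, every $k$-tuple of distinct states has a dense $G$-orbit in $X^k$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{relations}
Let $3\le n<\infty$.
\begin{itemize}
\item[(a)] The bijections of $X$ preserving a given test $R\subset X^k$ form one of the groups $K$, $K^*$, $P$, $P^*$. Continuity is not assumed.
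\item[(b)] If $k\le n+1$, this group is $K^*$ when $R$ is invariant under complex conjugation, and $K$ otherwise.
\item[(c)] The continuous bijections preserving a given sharp condition form one of the same four groups.
\end{itemize}
\end{theorem}

\section{The Lie structure of the symmetries}

The difficulty is that the elements of $G$ are merely continuous, so that there are no derivatives to work with. We shall see that a single non-dense orbit imposes a linear inequality on small displacements, and that averaging this inequality over unitary transformations produces smoothness.

In this section $n=2$ is allowed. Call a tuple \emph{admissible} if its entries are distinct and, in case $n=2$, no two of them are orthogonal. The admissible tuples form an open, dense and connected subset of $X^k$, since we have removed finitely many closed submanifolds of codimension at least two.

\begin{proposition}\label{lie}
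Let $2\le n<\infty$, and let $G\supset K$ be a closed group of homeomorphisms of $X$. Suppose that some admissible tuple has a non-dense orbit. Then $G$ has an open normal subgroup $G_0\supset K$ which is a connected Lie group, generated by the flows of a finite-dimensional Lie algebra $\fgg$ of real-analytic vector fields.
\end{proposition}

The proof occupies the rest of the section. The letter $C$ stands for constants that may change from line to line, and Haar measures have mass one.

\subsection{An inequality for displacements}

Regard $X$ as a submanifold of the Euclidean space of Hermitian matrices, with inner product $\ip{\cdot}{\cdot}$ given by the trace. The group $K$ acts on this space orthogonally. Let $\pi_x$ be the orthogonal projection onto $T_xX$. Since $X$ is smooth and compact,
\begin{equation}\label{chord}
|y-x-\pi_x(y-x)|\le C|y-x|^2\qquad(x,y\in X).
\end{equation}
For $h\in G$ put $\|h\|=\max_x|hx-x|$, and define the continuous vector field $u_h(x)=\pi_x(hx-x)$.

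Let $Z\subsetneq X^k$ be the closure of the non-dense orbit. It contains some admissible tuples but not all, so by connectedness it has an admissible boundary point. Take $b\in X^k\setminus Z$ close to that point, and let $a\in Z$ be nearest to $b$.\footnote{This way of obtaining a normal vector to an arbitrary closed set is familiar from Bony (1969).} If $b$ is close enough, then $a$ is admissible, and by (\ref{chord}) the vectors $\nu_i=\pi_{a_i}(b_i-a_i)$ are not all zero.

For $h\in G$ we have $ha\in Z$, so $|ha-b|\ge|a-b|$. Expanding the squares gives $2\ip{b-a}{ha-a}\le|ha-a|^2$, and then (\ref{chord}) gives
\begin{equation}\label{normal}
\sum_{i=1}^k\ip{\nu_i}{u_h(a_i)}\le C\|h\|^2 .
\end{equation}
After relabelling and rescaling we may assume $|\nu_1|=1$.

Put $o=a_1$, $V=T_oX$ and $q=\dim_{\mathbb R}V=2n-2$. The stabilizer $L\subset K$ of $o$ acts on $V$ as $U(n-1)$ acts on $\mathbb C^{n-1}$. It is thus transitive on the unit sphere of $V$ and contains $-1$. A continuous vector field $u$ corresponds to the function $f(\kappa)=\kappa^{-1}u(\kappa o)$ on $K$. This identifies the continuous vector fields, isometrically for the supremum norm, with
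\[
\mathcal F=\{f\in C(K,V):\ f(\kappa\ell)=\ell^{-1}f(\kappa)\text{ for }\ell\in L\}.
\]
Write $f_h$ for the function corresponding to $u_h$. Choose $s_i\in K$ with $s_io=a_i$ and $s_1=1$, put $m_i=s_i^{-1}\nu_i\in V$, and define
\[
Tf(\kappa)=\sum_{i=1}^k\ip{m_i}{f(\kappa s_i)} .
\]
Applying (\ref{normal}) to $\kappa^{-1}h\kappa$ yields
\begin{equation}\label{key}
Tf_h(\kappa)\le C\|h\|^2\qquad(h\in G,\ \kappa\in K).
\end{equation}
Since $-1\in L$, every $f\in\mathcal F$ has mean zero. Therefore
\begin{equation}\label{mean}
\int_K Tf=0\qquad(f\in\mathcal F).
\end{equation}

\subsection{Compactness}

The bound (\ref{key}) is one-sided, but together with (\ref{mean}) it is very restrictive. Let $N\subset\mathcal F$ be the kernel of $T$.

\begin{lemma}
Let $f_j\in\mathcal F$ satisfy $\|f_j\|_\infty\le1$ and $Tf_j\le\varepsilon_j$ everywhere, where $0\le\varepsilon_j\to0$. Then a subsequence converges uniformly to an element of $N$.
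\end{lemma}

\begin{proof}
\emph{Step 1: a smoothing measure.} Let $\sigma$ be the sum, over $i\ge2$, of the distributions of $\ell s_i\ell'$, where $\ell,\ell'$ are independent and Haar distributed in $L$. I claim that $\sigma*\sigma$ has a density $\rho\in L^1(K)$.

Let $o$ be the ray of the unit vector $e_1$. States $x,y$ at distances $r,r'$ from $o$ have representatives $\cos r\,e_1+\sin r\,\xi$ and $\cos r'\,e_1+\sin r'\,\eta$, with unit vectors $\xi,\eta\perp e_1$. Thus
\begin{equation}\label{overlap}
\cos d(x,y)=|\cos r\cos r'+\zeta\sin r\sin r'|,\qquad\zeta=\braket{\xi}{\eta}.
\end{equation}
The measure $\sigma*\sigma$ is invariant under $L$ on both sides. Such a measure is fixed by the distribution it gives to $d(o,so)$, $s\in K$, and for Haar measure that distribution has a positive density on $(0,\pi/2)$. It therefore suffices to show that $d(s_i^{-1}o,\ell s_{i'}o)$ has a density when $i,i'\ge2$ and $\ell\in L$ is random.

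Apply (\ref{overlap}) with $r=d(o,a_i)>0$ and $r'=d(o,a_{i'})>0$. The vector $\eta$ is uniform on the unit sphere of $\mathbb C^{n-1}$. For $n\ge3$, $\zeta$ has a density on the unit disc. For $n=2$, $\zeta$ is uniform on the unit circle, and $\cos r\cos r'\ne0$ by admissibility. In both cases the claim follows.

\emph{Step 2: convergence in $L^1$.} For $f\in\mathcal F$ and $\ell\in L$,
\begin{equation}\label{split}
Tf(\kappa\ell)=\ip{\ell m_1}{f(\kappa)}+\sum_{i\ge2}\ip{m_i}{f(\kappa\ell s_i)} .
\end{equation}
The vector $\ell m_1$ is uniform on the unit sphere of $V$, so $q\int_L\ip{\ell m_1}{v}\,\ell m_1\,d\ell=v$ for $v\in V$. Multiplying (\ref{split}) by $q\,\ell m_1$ and integrating, we obtain
\begin{equation}\label{inverse}
f(\kappa)+Af(\kappa)=q\int_L Tf(\kappa\ell)\,\ell m_1\,d\ell ,
\end{equation}
where
\[
Af(\kappa)=q\sum_{i\ge2}\int_L\!\int_L\ip{m_i}{\ell' f(\kappa\ell s_i\ell')}\,\ell m_1\,d\ell\,d\ell' .
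\]
The additional integration over $\ell'$ changes nothing, because $f\in\mathcal F$.

The operator $A$ maps $\mathcal F$ to itself. It is convolution with a matrix-valued measure dominated by $C\sigma$, so it is bounded for the $L^1$ norm. By Step 1,
\[
A^2f(\kappa)=\int_K M(\kappa^{-1}s)f(s)\,ds
\]
with an integrable matrix-valued function $M$. Translation is continuous in $L^1$, so the functions $A^2f_j$ are bounded and equicontinuous. Passing to a subsequence, they converge uniformly to some $f\in\mathcal F$.

By (\ref{mean}), $\|Tf_j\|_1\le2\varepsilon_j$. Hence $\|(1+A)f_j\|_1\to0$ by (\ref{inverse}), and applying $1-A$ gives $\|f_j-A^2f_j\|_1\to0$. So $f_j\to f$ in $L^1$. Since $T$ is bounded for the $L^1$ norm, $Tf=0$.

\emph{Step 3: uniform convergence.} Put $w_j=f_j-f$, so that $Tw_j\le\varepsilon_j$. For a unit vector $e\in V$, integrate (\ref{split}) for $w_j$ against the weight $1+\ip{e}{\ell m_1}$. This weight lies in $[0,2]$ and has mean one, so
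\[
\frac1q\ip{e}{w_j(\kappa)}\le\varepsilon_j+2\sum_{i\ge2}|m_i|\int_L|w_j(\kappa\ell s_i)|\,d\ell .
\]
Maximize over $e$. As $|w_j|$ is invariant under $L$ on the right, we get
\[
|w_j(\kappa)|\le q\varepsilon_j+C\int_K|w_j(\kappa s)|\,d\sigma(s).
\]
Insert this inequality into itself and use $|w_j|\le2$. For every $\lambda>0$,
\[
|w_j(\kappa)|\le C\varepsilon_j+C\int_K|w_j(\kappa s)|\rho(s)\,ds
\le C\Big(\varepsilon_j+\lambda\|w_j\|_1+2\int_{\rho>\lambda}\rho\Big).
\]
The last bound is independent of $\kappa$. Letting first $j\to\infty$ and then $\lambda\to\infty$ shows that $\|w_j\|_\infty\to0$.
\end{proof}

With $\varepsilon_j=0$ the lemma says that the unit ball of $N$ is compact. So $N$ is finite-dimensional. It is also invariant under left translation by $K$. The components of its elements are therefore matrix coefficients of a finite-dimensional continuous representation, and \emph{the vector fields in $N$ are real-analytic.}

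\subsection{From homeomorphisms to flows}

We can now adapt the usual proof of the closed subgroup theorem of von Neumann and Cartan. Let $\fgg$ be the set of smooth vector fields $v$ whose flow $\exp(tv)$ lies in $G$ for all real $t$. Membership can be recognized as follows.

\begin{itemize}
\item[(E)] Suppose $v$ is a smooth vector field, $h_j\in G$, $0<t_j\to0$, and $(h_jx-x)/t_j\to v(x)$ uniformly. Then $v\in\fgg$.
\end{itemize}

Indeed, $h_j$ differs from $\exp(t_jv)$ by $o(t_j)$ uniformly, and $\exp(t_jv)$ has Lipschitz constant at most $1+Ct_j$. The uniform distance $D_p$ between $h_j^p$ and $\exp(pt_jv)$ thus obeys $D_{p+1}\le(1+Ct_j)D_p+o(t_j)$. For $t>0$ it follows that $h_j^{\lfloor t/t_j\rfloor}\to\exp(tv)$ uniformly. Since $G$ is a closed group, (E) is proved.

Applying (E) to products and commutators of flows shows that $\fgg$ is a Lie algebra. It contains the Lie algebra $\fk$ of $K$. For $v\in\fgg$, put $h=\exp(tv)$ in (\ref{key}), divide by $t$ and let $t\downarrow0$. This gives $Tv\le0$, and so $Tv=0$ by (\ref{mean}). Hence $\fgg\subset N$.

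The flows of a finite-dimensional Lie algebra of vector fields on a compact manifold generate a connected Lie transformation group with that algebra (Palais 1957). Call this group $G_0$. Then $K\subset G_0\subset G$.

Suppose that $G_0$ is not open in $G$, and take $h_j\in G\setminus G_0$ with $\|h_j\|\to0$. Let $W$ be a compact neighbourhood of the identity in the Lie group $G_0$. Choose $c_j\in W$ to minimize $\|c_jh_j\|$, and call the minimum $t_j$. Then $0<t_j\le\|h_j\|$ and $\|c_j\|\le2\|h_j\|\to0$. Since $W$ is compact, $c_j$ tends to the identity in the Lie topology as well.

By (\ref{key}), the lemma applies to $f_{c_jh_j}/t_j$. Using (\ref{chord}) and passing to a subsequence, we find that $(c_jh_jx-x)/t_j$ converges uniformly to a field $v\in N$. By (E), $v\in\fgg$. But then
\[
\|\exp(-t_jv)\,c_jh_j\|=o(t_j),
\]
while $\exp(-t_jv)c_j\in W$ for large $j$. This contradicts the choice of $c_j$.

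So $G_0$ is open. Being connected, it is the identity component of $G$ and hence normal. This proves Proposition \ref{lie}.

\section{The four structures of state space}

Assume $n\ge3$ until section 4.4, and let $G$ be as in Proposition \ref{lie}. We determine first $G_0$, then $G$, and then remove the assumption of continuity for tests.

\subsection{Unitary versus linear groups}

I claim that \emph{$G_0$ is $K$ or $P$.} This step belongs to the classical theory of Nagano (1965). A direct proof is included for completeness, using standard facts on semisimple Lie algebras (Helgason 1978).

First, $\fgg$ is semisimple. A nonzero abelian ideal $\fa$ would be $K$-invariant. Its values at $o$ would form a nonzero $L$-invariant subspace of $V$, hence all of $V$, and likewise at every other point. The flows of $\fa$ would then act transitively and make $X$ a torus. But $X$ is simply connected.

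Let $B$ be the Killing form, let $\fh\subset\fgg$ consist of the fields vanishing at $o$, and let $\fu$ be the $B$-orthogonal space of $\fh$. Then $\fgg=\fk+\fh$ and $[\fh,\fu]\subset\fu$. As a representation of $L$, $\fu$ is dual to $\fgg/\fh\cong V$ and so irreducible. Hence either $\fu\cap\fh=0$ or $\fu\subset\fh$.

In the first case $B$ is nondegenerate on $\fu$. Evaluation at $o$ carries it to a form on $V$ invariant under the stabilizer of $o$ in $G_0$. By $L$-invariance this form is a nonzero multiple of the Fubini-Study metric. So $G_0$ consists of isometries, and $G_0=K$ by (W) and connectedness.

In the second case $\fu$ is a subalgebra on which $B$ vanishes. It is solvable by Cartan's criterion, so $[\fu,\fu]\ne\fu$, and irreducibility gives $[\fu,\fu]=0$. Since $K$ is compact, $\fgg$ has a Cartan involution $\theta$ that fixes $\fk$ pointwise. Put $\fv=\theta\fu$. This is an abelian subalgebra of dimension $q$, invariant and irreducible under $L$. Because $B(y,\theta y)<0$ for $y\ne0$, we have $\fv\cap\fh=0$.

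Let $\Omega$ be the set of points at which $\fv$ spans the tangent space. It is open and $L$-invariant, it contains $o$, and by analyticity it is dense. Its components are the open orbits of the additive group $\fv$, and the connected group $L$ preserves each of them.

The points of a component have a common discrete stabilizer in $\fv$, which is $L$-invariant. As $L$ is connected and fixes no nonzero vector of $\fv$, that stabilizer is zero. So the component is an affine space on which $L$ acts affinely, and averaging over $L$ produces a fixed point in it. For $n\ge3$ the only fixed point of $L$ in $X$ is $o$. Thus $\Omega$ is connected and noncompact.

It follows that $\Omega=\{x:d(o,x)\in I\}$, where $I$ is a dense proper subinterval of $[0,\pi/2]$ containing $0$. So $I=[0,\pi/2)$, and the complement of $\Omega$ is the hyperplane $o^\perp$.

The normalizer $Q$ of $\fv$ in $G_0$ preserves $\Omega$ and hence $o^\perp$. Its Lie algebra contains $\theta\fh$, and $\fgg=\fk+\theta\fh$. So $K$ has an open and compact orbit in the connected space $G_0/Q$, which means that $G_0=KQ$. Every element of $G_0$ therefore maps $o^\perp$ to a hyperplane. Since $K$ is transitive on hyperplanes, $G_0$ permutes the hyperplanes, and so also the lines, which are intersections of hyperplanes. By (F) and connectedness, $G_0\subset P$.

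Finally, $\fk\subset\fgg\subset\mathfrak{sl}(n,\mathbb C)=\fk\oplus i\fk$, and $i\fk$ is irreducible under $K$. The claim follows.

\subsection{The role of complex conjugation}

Every $g\in G$ normalizes $G_0$. It therefore maps the orbits of a stabilizer in $G_0$ homeomorphically onto the orbits of the corresponding stabilizer.

Suppose $G_0=K$. The orbits of the stabilizer of $x$ are the point $x$, spheres of dimension $2n-3$, and the hyperplane $x^\perp$ of dimension $2n-4>0$. Hence $g(x^\perp)=(gx)^\perp$, and $g\in K^*$ by (U).

Suppose $G_0=P$. The stabilizer of two distinct points has exactly one open orbit, the complement of the line through them. Hence $g$ maps lines onto lines, and $g\in P^*$ by (F).

So if alternative (b) of Theorem \ref{groups} fails, $G$ is one of the four groups. The alternatives exclude each other, because all four groups preserve the non-dense set of collinear triples. This proves Theorem \ref{groups}.\footnote{In particular, any homeomorphism outside $P^*$, used together with its inverse and with unitary operations, steers any finite list of distinct states as close as we like to any other list of the same length. This is a general form of the mobility that Mielnik (1980) found in nonlinear quantum dynamics.}

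\subsection{Tests enforce continuity}

Let a bijection $g$ preserve a test $R\subset X^k$, and suppose that $g$ is discontinuous. By compactness there are $x_j\to x$ with $gx_j\to y\ne gx$. Put $\delta=d(gx,y)$.

Single out any one argument of $R$, and write $b$ for the others. If $(b,gx)\in R$, then $(g^{-1}b,x)\in R$. Since $R$ is open, $(g^{-1}b,x_j)\in R$ for large $j$. Hence $(b,gx_j)\in R$, and $(b,y)\in\overline R$. As $K$ is transitive on pairs at distance $\delta$, we conclude that
\[
(b,p)\in R\ \text{ and }\ d(p,p')=\delta\quad\Longrightarrow\quad(b,p')\in\overline R .
\]
The implication remains true for $(b,p)\in\overline R$. To see this, approximate $(b,p)$ by points $(b_j,\kappa_jp)\in R$ with $\kappa_j\to1$ in $K$, and consider $(b_j,\kappa_jp')$.

Thus $\overline R$ is stable under moving any one entry by the distance $\delta$. By (\ref{overlap}) with $r=r'=\delta$ and $\zeta\in[0,1]$, two such moves produce any sufficiently small move. Since $X$ is connected and $R$ is nonempty, $\overline R=X^k$. But a test is not dense. So $g$ is continuous, and by compactness it is a homeomorphism.

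We can now prove Theorem \ref{relations}. The homeomorphisms preserving a test or a sharp condition $R$ form a closed group containing $K$. In either case $R$ is non-dense and contains a tuple of distinct states. Theorem \ref{groups} then gives (a) and (c). For $k\le n+1$, the tuples in general position form a dense $P$-orbit, which meets both a test and its complement. So no such test is $P$-invariant, and (b) follows.

All four groups occur. The two examples of tests in section 2 have the groups $K^*$ and $K$. Given $n+2$ states in general position, project the last four from the span of the others onto a projective line, and let $c$ be their cross ratio. The tests $\operatorname{Im}c>0$ and $|c|<1$ have the groups $P$ and $P^*$. The bound $n+1$ in (b) is therefore optimal. Nor can continuity be dropped in (c), since discontinuous automorphisms of the field $\mathbb C$ preserve collinearity.

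\subsection{The qubit}

Two-level systems are exceptional. Proposition \ref{lie} holds for them, but Theorem \ref{relations} does not. In terms of Bloch vectors,
\[
\operatorname{Im}\tr(xyz)=\tfrac14\det(\vec r_x,\vec r_y,\vec r_z).
\]
The sign of this expression is preserved by $\vec r\mapsto M\vec r/|M\vec r|$ for every $M\in SL(3,\mathbb R)$, and such maps generally change transition probabilities. The sense of the geometric phase of triangles thus fixes the Born probabilities of a spin-1 system, but not those of a spin-$\frac12$ system.

\section{Lyre's thesis and minimal quantum structure}

Where does the quantum bundle stand in this classification? Its symmetries are the maps of $X$ induced by diffeomorphisms of the unit sphere that commute with $U(1)$ and preserve the connection. They preserve the Berry phase of every smooth loop. They need not preserve geodesics, and so they need not preserve the phase attached to a triple of states.

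\begin{theorem}\label{minimal}
Let $3\le n<\infty$.
\begin{itemize}
\item[(a)] A three-place test is complete if and only if it is not invariant under complex conjugation. No family of $K$-invariant one-place or two-place relations is complete.
\item[(b)] The quantum bundle with its connection, together with any one test or sharp condition, is complete.
\item[(c)] The quantum bundle with its connection determines no test and no sharp condition. A single one of its symmetries violates them all.
\end{itemize}
\end{theorem}

\begin{proof}
(a) The first statement is contained in Theorem \ref{relations}(b). For the second, conjugation preserves $d$ and hence every $K$-orbit of states or of pairs. It is thus a symmetry of any such family.

(b) A symmetry $g$ of the combined structure is smooth, so it lies in $P^*$ by Theorem \ref{relations}. It also preserves the curvature $\omega$ of the connection. If $J$ denotes the complex structure of $X$, then $\omega(v,Jv)$ is a fixed nonzero multiple of $|v|^2$. An antiholomorphic map would reverse its sign. So $g$ is holomorphic and preserves the metric, and $g\in P\cap K^*=K$.

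(c) Let $e_1,e_2$ be orthonormal, let $\Pi$ project onto $e_1$, and put
\[
F(\psi)=\exp\!\big(2\pi i\,(s\Pi-s^2/2)\big)\psi,\qquad s=\braket{\psi}{\Pi\psi}.
\]
The map $F$ commutes with $U(1)$ and leaves $s$ unchanged, so reversing the sign of the exponent inverts it. It preserves the connection, since
\[
\braket{F\psi}{d(F\psi)}=\braket{\psi}{d\psi}+2\pi i\,\braket{\psi}{(\Pi-s)\psi}\,ds=\braket{\psi}{d\psi}.
\]
Up to phases, $F$ sends the orthogonal vectors $(e_1+\sqrt3e_2)/2$ and $(\sqrt3e_1-e_2)/2$ to $(ie_1+\sqrt3e_2)/2$ and $(-i\sqrt3e_1-e_2)/2$. These have transition probability $3/4$. The induced map of $X$ is therefore not in $K$. By (b), it cannot preserve any test or sharp condition.\footnote{That the bundle has nonlinear symmetries is well known from geometric quantization (Kostant 1970). What the classification adds is that a non-unitary one violates every test and every sharp condition.}
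\end{proof}

Lyre's thesis can be read in two ways. On the narrow reading, the quantum bundle is a principal bundle with a connection. It is then insufficient. Two descriptions of a system can agree on the Berry phase of every loop and disagree on which states are perfectly distinguishable.

On the wide reading, the bundle retains the linear structure and the scalar product of Hilbert space. Some of Lyre's remarks point this way. It is then sufficient, but it need not be taken as primitive. Any three-place test that is sensitive to conjugation determines the same probabilities and holonomies, and it speaks only of rays. Part (b) shows how little separates the two readings: adding any one test or sharp condition, even collinearity, closes the gap.

His doubts about quantum logic have a precise core. By (U), orthogonality determines all Berry phases up to one common sign, and it leaves that sign open. Part (a) shows that no invariant relations between pairs of states can supply it. Three is the least number of states that a complete invariant relation can involve.

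\section{Minimal structure and structural realism}

Lyre's case for realism runs through minimality. The bundle deserves our commitment, he argues, because it is the least structure that saves the phenomena. This argument cannot single out the bundle. Nor can it single out a favourite three-place relation, since by Theorem \ref{minimal} infinitely many do equally well.

A structural realist can nevertheless make use of the classification. One might have feared an endless series of ever weaker structures, each retaining some of the phenomena, with no principled place to stop. But the four groups are closed under intersection, so every nonempty family of tests yields one of just four structures. A family either fixes the transition probabilities or fixes only the projective geometry, and it either distinguishes a configuration from its complex conjugate or does not. Whoever accepts even one test on at most $n+1$ states as objective has accepted something that determines all transition probabilities, and all Berry phases up to a common sign. This commitment does not depend on which test was chosen.

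The result has limits. Determination by symmetry says nothing about explanatory priority, and one may still find the bundle the most illuminating way to present the phase. The proof averages over a compact group, and I have not extended it to infinite dimension. In this respect the theorems of Uhlhorn and of Geh\'er and Mori remain stronger for the particular relations they treat, and they also need no continuity. Finally, Theorem \ref{groups}(b) asserts that orbits are dense, and I leave open whether the action on tuples of distinct states is always transitive.

For a system with finitely many levels, and at least three, we may conclude as follows. One testable relation among three rays fixes all transition probabilities and all Berry phases exactly when complex conjugation changes it, and no invariant relations among fewer rays can do so. The holonomies of the quantum bundle are consequences of any such relation, whereas the bundle and its connection alone determine none.

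\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Aharonov, Y. and Anandan, J. (1987). Phase change during a cyclic quantum evolution. \emph{Physical Review Letters} 58, 1593--1596.

Ashtekar, A. and Schilling, T. A. (1999). Geometrical formulation of quantum mechanics. In A. Harvey (ed.), \emph{On Einstein's Path}. Springer.

Bargmann, V. (1964). Note on Wigner's theorem on symmetry operations. \emph{Journal of Mathematical Physics} 5, 862--868.

Barrett, T. W. (2018). What do symmetries tell us about structure? \emph{Philosophy of Science} 85, 617--639.

Berry, M. V. (1984). Quantal phase factors accompanying adiabatic changes. \emph{Proceedings of the Royal Society A} 392, 45--57.

Bony, J.-M. (1969). Principe du maximum, in\'egalit\'e de Harnack et unicit\'e du probl\`eme de Cauchy pour les op\'erateurs elliptiques d\'eg\'en\'er\'es. \emph{Annales de l'Institut Fourier} 19, 277--304.

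Chien, T.-Y. and Waldron, S. (2016). A characterization of projective unitary equivalence of finite frames and applications. \emph{SIAM Journal on Discrete Mathematics} 30, 976--994.

Freed, D. S. (2012). On Wigner's theorem. \emph{Geometry \& Topology Monographs} 18, 83--89.

Geh\'er, G. P. (2020). Symmetries of projective spaces and spheres. \emph{International Mathematics Research Notices} 2020, 2205--2240.

Geh\'er, G. P. and Mori, M. (2021). The structure of maps on the space of all quantum pure states that preserve a fixed quantum angle. arXiv:2102.05780.

Giblin, J. and Markovic, V. (2006). Classification of continuously transitive circle groups. \emph{Geometry \& Topology} 10, 1319--1346.

Helgason, S. (1978). \emph{Differential Geometry, Lie Groups, and Symmetric Spaces}. Academic Press.

Kostant, B. (1970). Quantization and unitary representations. \emph{Lecture Notes in Mathematics} 170, 87--208.

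Kwakkel, F. H. and Tal, F. A. (2013). Homogeneous transformation groups of the sphere. arXiv:1309.0179.

Lakatos, U. and Tal, F. A. (2021). On proper extensions of the conformal group of sphere diffeomorphisms. arXiv:2112.14694.

Li, C.-K., Plevnik, L. and \v Semrl, P. (2012). Preservers of matrix pairs with a fixed inner product value. \emph{Operators and Matrices} 6, 433--464.

Lyre, H. (2014). Berry phase and quantum structure. \emph{Studies in History and Philosophy of Modern Physics} 48, 45--51. arXiv:1408.6867.

Mielnik, B. (1980). Mobility of nonlinear systems. \emph{Journal of Mathematical Physics} 21, 44--54.

Mukunda, N. and Simon, R. (1993). Quantum kinematic approach to the geometric phase I. \emph{Annals of Physics} 228, 205--268.

Nagano, T. (1965). Transformation groups on compact symmetric spaces. \emph{Transactions of the American Mathematical Society} 118, 428--453.

Palais, R. S. (1957). A global formulation of the Lie theory of transformation groups. \emph{Memoirs of the American Mathematical Society} 22.

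Samuel, J. and Bhandari, R. (1988). General setting for Berry's phase. \emph{Physical Review Letters} 60, 2339--2342.

Uhlhorn, U. (1963). Representation of symmetry transformations in quantum mechanics. \emph{Arkiv f\"or Fysik} 23, 307--340.

\endgroup
\end{document}
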